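\documentclass[10pt, a4paper]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Qed}{\hfill$\square$\medskip}
\newcommand{\eo}{e_{\rm orb}}
\newcommand{\saw}[1]{\Bigl(\!\Bigl(#1\Bigr)\!\Bigr)}

\title{Surfaces with many quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a normal projective surface $X$ with quotient singularities and nef and big
canonical divisor has at most $2e(X)-2$ singular points, where $e(X)$ is the topological Euler
number. This is one less than the orbifold Bogomolov-Miyaoka-Yau inequality allows, and equality
occurs. For rational homology projective planes the bound is due to Hwang and Keum.
In particular a numerical Godeaux surface cannot contain seven disjoint $(-2)$-curves, which
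settles a case left open in Keum's classification of surfaces with many nodes. Double and bidouble
covers are then used to show that, for $K^2=1$ and $p_g=0,1,2,$ the maximal number of
such curves is $6,$ $14,$ $20.$

\noindent 2020 Mathematics Subject Classification: 14J17, 14J29.
\end{abstract}

\tableofcontents

\section{Introduction}

The number of quotient singularities that a projective surface can carry has been the subject of
much work (\cite{Mi}, \cite{DMP}, \cite{Ko}, \cite{Bel}, \cite{HK}, \cite{Ke2}, \cite{LX}).
Let $X$ be a normal projective surface with $n$ singular points, all of them quotient
singularities, and let $e$ be its topological Euler number. If $-K_X$ is ample, then $n\leq 2e-2,$
by Belousov \cite{Bel} for Picard number one and by Liu and Xie \cite{LX} in general.
If $K_X$ is nef and big, the orbifold Bogomolov-Miyaoka-Yau inequality gives only $n\leq 2e-1.$

Hwang and Keum \cite{HK}, solving a problem of Koll\'ar \cite{Ko}, described the rational
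homology projective planes ($e=3$) with five quotient singularities. None of them has $K_X$ ample,
so the value $2e-1$ is not reached in that case. The case $e=4$ appears in Keum's classification
\cite{Ke2} of smooth surfaces with $h^{1,1}-2$ disjoint $(-2)$-curves. A minimal surface of general
type with $p_g=0$ and this property has $K^2\in\{1,2,4,6,7,8\}.$ The even values occur, and
the existence for $K^2=1$ and $K^2=7$ is left open there. For $K^2=1$ the question is whether a
numerical Godeaux surface can have seven nodes. Such a surface would have $e=4$ and $n=2e-1.$

Here we prove that
$$n\leq 2e-2$$
whenever $K_X$ is nef and big, with no restriction on the Betti numbers or on the type of the
quotient singularities (Theorem \ref{main}). Equality holds for some surfaces with $e=3$ and $e=4.$
It follows that the case $K^2=1$ of Keum's list does not occur; the case $K^2=7$ is not treated here.
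We also find the maximal number of disjoint $(-2)$-curves on minimal surfaces of general type
with $K^2=1,$ for each value of $p_g$ (Theorem \ref{nodes}).

Section \ref{numerical} shows that a surface with $n=2e-1$ has signature zero and belongs to one of
two explicit types. As in \cite{HK}, this comes from comparing Noether's formula with the
Bogomolov-Miyaoka-Yau inequality. Section \ref{even} deals with double covers branched on nodes.
Binary codes were introduced in this subject by Beauville \cite{Be}, and the associated covers were
applied to surfaces with $p_g=0$ in \cite{DMP} and \cite{DR}. Our observation is that a regular double
cover branched on exactly $e$ nodes has the same rational cohomology as $X,$ and that this forces the
determinant of the exceptional curves to be a square. In Section \ref{results} such a cover is
shown to dispose of all cases but one infinite series, which is excluded by producing a twisted
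$1$-form. The examples are in Section \ref{examples}.

\bigskip
\noindent{\bf Notation and conventions}

The ground field is $\mathbb C.$ Throughout, $X$ is a normal projective surface with quotient
singularities, $K:=K_X,$ and $\pi:S\rightarrow X$ is the minimal resolution. The invariants
$p_g,$ $q$ and $\chi=1-q+p_g$ are the same for $X$ and $S.$ We write $e:=e(X),$ and $n$ is the number
of singular points of $X.$ Divisors on $X$ are Weil divisors, and $\equiv$ between divisors means
numerical equivalence.

A singular point $p$ has the form $\mathbb C^2/G_p,$ with $G_p$ finite and acting freely outside the
origin. The {\em order} of $p$ is $|G_p|.$ For a cyclic point $\frac1m(1,a)$ we take $0<a<m$ and
define $a'$ by $0<a'<m,$ $aa'\equiv 1\pmod m.$ A {\em node} is a point of order $2,$ and a
{\em nodal curve} is a smooth rational curve with self-intersection $-2.$

\section{Results on quotient singularities}

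\subsection{General facts}\label{facts}

The orbifold Euler number of $X$ is $\eo:=e-\sum_p(1-1/|G_p|).$ If $K$ is nef, then
(\cite{Mi}, \cite{KNS}, \cite{Me})
\begin{equation}\label{BMY}
K^2\leq 3\eo.
\end{equation}
Write $K_S=\pi^*K-\sum_pD_p,$ with $D_p$ supported on the $l_p$ exceptional curves over $p,$ and set
$$\lambda_p:=1-l_p-D_p^2.$$
Thus $\lambda_p=0$ for a node. Noether's formula on $S$ becomes
\begin{equation}\label{Noether}
K^2=12\chi-e-n+\sum_p\lambda_p.
\end{equation}

For a divisor $D$ on $X$ let $\Omega(D)$ be the reflexive hull of $\Omega^1_X\otimes\mathcal O_X(D).$
On the chart $\mathbb C^2$ at $p,$ the sheaves $\mathcal O_X(D)$ and $\Omega(D)$ correspond to equivariant vector bundles.
Let $\theta_p$ be the character by which $G_p$ acts on the fibre of $\mathcal O_X(D)$ at the origin. It is
trivial exactly when $D$ is Cartier at $p.$ Kawasaki's Riemann-Roch theorem \cite{Ka} gives
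\begin{equation}\label{RR1}
\chi(D)=\frac{K^2+\eo}{12}+\frac{D(D-K)}2+
\sum_p\frac1{|G_p|}\sum_{g\ne 1}\frac{\theta_p(g)}{\det(1-g)},
\end{equation}
\begin{equation}\label{RR2}
\chi(\Omega(D))=\frac{K^2-5\eo}{6}+D^2+
\sum_p\frac1{|G_p|}\sum_{g\ne 1}\frac{\theta_p(g)\,{\rm tr}(g)}{\det(1-g)}.
\end{equation}
Here $g\in G_p$ acts on the cotangent space, so that $\theta_p=\det$ for $D=K.$

Serre duality holds for these sheaves, and $h^i(K+D)=0$ for $i>0$ if $D$ is nef and big
(Kawamata-Viehweg). By the Bogomolov-Sommese theorem \cite[Theorem 7.2]{GKKP}, a divisor $M$ with
$h^0(\Omega(-M))\ne 0$ is not big. We will also use the inequality
\begin{equation}\label{Hopf}
h^0(D+D')\geq h^0(D)+h^0(D')-1\qquad\text{if } h^0(D),\,h^0(D')>0.
\end{equation}

Put $(\!(x)\!):=x-\lfloor x\rfloor-\frac12$ for $x\notin\mathbb Z$ and $(\!(x)\!):=0$ for $x\in\mathbb Z.$
For coprime $a,m,$ the Dedekind sum $s(a,m):=\sum_{i=1}^{m-1}(\!(i/m)\!)(\!(ai/m)\!)$ has the
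following properties (see \cite{RG}):
\begin{description}
\item[(D1)] $s(a',m)=s(a,m)=-s(-a,m);$
\item[(D2)] $12m\,s(a,m)$ is an integer, and it is divisible by $3$ if $3\nmid m;$
\item[(D3)] $12am\bigl(s(a,m)+s(m,a)\bigr)=a^2+m^2+1-3am$ for $a,m>0.$
\end{description}

\subsection{Numerical restrictions}\label{numerical}

\begin{lemma}\label{local}
Let $p$ be a quotient singularity.
\begin{description}
\item[a)] If $p=\frac1m(1,a),$ then $\lambda_p=12s(a,m)-1+\frac2m$ and
$12m\,s(a,m)\equiv a+a'\pmod m.$
\item[b)] If $G_p$ is not cyclic, there is a positive integer $h\leq|G_p|/4$ such that
$\lambda_p-4/|G_p|\in\frac1h\mathbb Z.$
\end{description}
\end{lemma}

\begin{proposition}\label{types}
Suppose that $K$ is nef and big and $n\geq 2e-1.$ Then $e=4\chi,$ $\chi\geq 1$ and $X$ is of one of
the following types:
\begin{description}
\item[I)] the singular points are $8\chi-2$ nodes and a point $\frac1m(1,a)$ with $m\geq 2$ and
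$a^2\equiv-1\pmod m;$ one has $K^2=2/m$ and $\eo=1/m;$
\item[II)] the singular points are $8\chi-3$ nodes, a point $\frac13(1,1)$ and a point
$\frac13(1,2);$ one has $K^2=1/3.$
\end{description}
\end{proposition}

\begin{proposition}\label{pluri}
Let $X$ be as in Proposition \ref{types}.
\begin{description}
\item[a)] If $K^2<1,$ then $h^0(2K)=\chi.$
\item[b)] If $X$ is of type {\rm I} and $m>18,$ then $h^0(4K)=\chi.$
\end{description}
\end{proposition}

\noindent{\bf Proof of Lemma \ref{local}:}

\noindent a) Let $-b_1,\ldots,-b_l$ be the self-intersections of the exceptional curves. Both claims
follow from the classical formulas ({\it cf.} \cite{HZ}, \cite{HK})
$$-D_p^2=\sum(b_i-2)-2+\frac{a+a'+2}m,\qquad 12s(a,m)=\sum(b_i-3)+\frac{a+a'}m.$$

\noindent b) By \cite{Br}, the exceptional divisor consists of a central curve, with self-intersection $-b,$ and
three chains. The chains contract to points $p_i=\frac1{m_i}(1,a_i),$ where $(m_1,m_2,m_3)$ is
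$(2,2,r),$ $(2,3,3),$ $(2,3,4)$ or $(2,3,5).$ After this contraction the central curve $C$ satisfies
$$-C^2=\delta:=b-\sum\frac{a_i}{m_i}>0,\qquad -(K'+C)C=\frac1h:=\sum\frac1{m_i}-1,$$
where $K'$ is the canonical divisor of the partial resolution. In the four cases $h=r,6,12,30,$ and
$|G_p|=4\delta h^2.$ In each case $\delta$ and $\sum a_i'/m_i$ belong to $\frac1h\mathbb Z.$
In particular $|G_p|\geq 4h.$

Contracting $C$ increases the square of the canonical divisor by
$$\frac{(K'C)^2}{\delta}=\frac{(\delta-1/h)^2}\delta=\delta-\frac2h+\frac4{|G_p|}.$$
Therefore $\lambda_p=\sum(\lambda_{p_i}-1)+\delta-2/h+4/|G_p|.$ By a),
$\lambda_{p_i}\equiv(a_i+a_i'+2)/m_i$ modulo $\mathbb Z,$ hence
$\lambda_p-4/|G_p|\equiv\sum a_i'/m_i$ modulo $\mathbb Z.$\Qed

\noindent{\bf Proof of Proposition \ref{types}:}
From (\ref{BMY}),
$$0<\eo=e-\frac n2-\sum_p\left(\frac12-\frac1{|G_p|}\right).$$
Hence $e\geq 1,$ $n=2e-1$ and the last sum is less than $1/2.$ So either all the singular points but
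at most one are nodes, or there are exactly two other points, of orders $(3,3),$ $(3,4)$ or $(3,5).$
With $\sigma:=4\chi-e,$ formula (\ref{Noether}) reads
\begin{equation}\label{sigma}
K^2=3\sigma+1+\sum_p\lambda_p.
\end{equation}
We show that $\sigma=0$ and that $X$ is of type I or II.

\medskip
$\bullet$ Suppose that two points are not nodes.

They are cyclic, and Lemma \ref{local}, a) gives:
$$
\begin{array}{c|ccccccc}
p&\frac13(1,1)&\frac13(1,2)&\frac14(1,1)&\frac14(1,3)&\frac15(1,1)&\frac15(1,2)&\frac15(1,4)\\[2pt]\hline
\lambda_p&1/3&-1&1&-2&9/5&-3/5&-3
\end{array}
$$
For the orders $(3,4)$ we have $K^2\in\frac13\mathbb Z,$ while $K^2\leq 1/4$ by (\ref{BMY}).
For $(3,5)$ we have $K^2\leq 1/10,$ while $K^2$ lies in $\frac13\mathbb Z$ or in $\frac15\mathbb Z,$ or is
congruent to $2/15$ or $11/15$ modulo $\mathbb Z.$ Both are impossible. For $(3,3)$ we have
$K^2\leq 1/2$ and $K^2-3\sigma\in\{5/3,\,1/3,\,-1\}.$ This leaves only $\sigma=0$ and type II.

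\medskip
$\bullet$ Suppose that all the singular points other than $p$ are nodes, and $G_p$ is not cyclic.

Then $\eo=1/|G_p|,$ so $0<K^2\leq 3/|G_p|$ and
$$0<\frac4{|G_p|}-K^2<\frac4{|G_p|}\leq\frac1h.$$
But this number belongs to $\frac1h\mathbb Z,$ by (\ref{sigma}) and Lemma \ref{local}, b).

\medskip
$\bullet$ Suppose that all the singular points other than $p=\frac1m(1,a),$ $m\geq 2,$ are nodes.

Then $\eo=1/m.$ By (\ref{sigma}) and Lemma \ref{local}, a),
$$c:=mK^2-2=3\sigma m+12m\,s(a,m)$$
is an integer congruent to $a+a'$ modulo $m,$ and (\ref{BMY}) gives $c\in\{-1,0,1\}.$

Assume $3\mid m.$ Then $3\nmid a,$ so $12am\,s(m,a)$ is divisible by $9,$ by (D2). Now (D3) gives
$ac\equiv a^2+1\pmod 9.$ This is impossible, because none of $a^2+1,$ $a^2\pm a+1$ is ever divisible
by $9.$ Thus $3\nmid m,$ and (D2) gives $c=0.$ This means that $K^2=2/m$ and $a'\equiv-a\pmod m.$
From (D1) we get $s(a,m)=0,$ and then $\sigma=0.$\Qed

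\noindent{\bf Proof of Proposition \ref{pluri}:}
In the sums below $\zeta$ runs over the $m$-th roots of unity other than $1.$ We use the identities
$$\frac{1-xy}{(1-x)(1-y)}=\frac{1+x}{2(1-x)}+\frac{1+y}{2(1-y)},\qquad
\frac1m\sum_\zeta\zeta^i\,\frac{1+\zeta}{2(1-\zeta)}=\saw{\frac im}.$$
By (\ref{RR1}), the difference $\chi((j+1)K)-\chi(jK)$ is the sum of $jK^2$ and of a term
$$\frac1m\sum_\zeta\frac{\zeta^{j(1+a)}(\zeta^{1+a}-1)}{(1-\zeta)(1-\zeta^a)}
=-\saw{\frac{j(1+a)}m}-\saw{\frac{j(1+a')}m}$$
for each point $\frac1m(1,a).$ This term vanishes for a node and for $\frac13(1,2).$ For
$\frac13(1,1)$ and $j=1$ it is $-1/3.$ Hence $\chi(2K)=\chi(K)=\chi$ for type II.

For type I we obtain
$$\chi((j+1)K)-\chi(jK)=\frac{2j}m-\saw{\frac{ja+j}m}+\saw{\frac{ja-j}m}.$$
Let $j\geq 1.$ The right hand side is zero unless $ja\equiv x\pmod m$ for some integer $x$ with $|x|\leq j.$
In that case $m$ divides $x^2+j^2,$ because $a^2\equiv-1,$ and so $m\leq 2j^2.$
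Thus $\chi(2K)=\chi$ if $m>2,$ and $\chi(4K)=\chi$ if $m>18.$ Finally $h^0(jK)=\chi(jK)$ for $j\geq 2.$\Qed

\subsection{Even sets of nodes and involutions}\label{even}

In this section $q=0,$ so that $b_2(X)=e-2.$ Let $A_1,\ldots,A_N\subset S$ be the curves over the nodes
of $X.$ A set of nodes is {\em even} if the sum of the corresponding $A_i$ is divisible by $2$ in
${\rm Pic}(S),$ and {\em numerically even} if it is divisible by $2$ modulo torsion. These sets form
binary codes
$$\mathcal C\subset\mathcal C'\subset\mathbb F_2^N.$$
Let $t$ be the dimension of the $2$-torsion subgroup of ${\rm Pic}(S).$

An even set of $w>0$ nodes gives a divisor $\tau$ on $X$ such that $2\tau$ is linearly equivalent to
zero and $\tau$ fails to be Cartier exactly at these nodes. It also gives a connected double cover
$$\psi:Y\rightarrow X,\qquad\psi_*\mathcal O_Y=\mathcal O_X\oplus\mathcal O_X(\tau).$$
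The involution of $Y$ fixes $w$ smooth points and nothing else. Using duality and (\ref{RR1}),
\begin{equation}\label{cover}
e(Y)=2e-w,\qquad q(Y)=h^1(K+\tau),\qquad\chi(jK+\tau)=\chi(jK)-\frac w4.
\end{equation}

Denote by $d(X)$ the absolute value of the determinant of the intersection matrix of all the
exceptional curves of $\pi.$ A cyclic point of order $m$ contributes a factor $m.$

\begin{proposition}\label{code}
Suppose that the singular points other than nodes are cyclic, and that $\varepsilon$ of them have even
order. Then:
\begin{description}
\item[a)] all the weights of $\mathcal C'$ are divisible by $4;$
\item[b)] $\dim\mathcal C'\geq\frac12(N-b_2(X)-\varepsilon)$ and $\dim\mathcal C\geq\dim\mathcal C'-t;$
\item[c)] if $\dim\mathcal C\geq 4,$ some non-zero word of $\mathcal C$ has weight divisible by $8.$
\end{description}
\end{proposition}

\begin{proposition}\label{square}
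Suppose that $X$ has an even set of exactly $e$ nodes, and let $Y$ be a corresponding double cover.
If $q(Y)=0$ or $e=4,$ then $d(X)$ is a square.
\end{proposition}

\noindent{\bf Proof of Proposition \ref{code}:} ({\it cf.} \cite{Be})

\noindent a) If $2x$ is numerically the sum of $w$ of the $A_i,$ then $K_Sx=0,$ so $x^2=-w/2$ is even.

\noindent b) Let $l$ be the number of exceptional curves other than the $A_i,$ and let $H$ be the reduction
modulo $2$ of the unimodular lattice $H^2(S,\mathbb Z)/{\rm torsion}.$ It has dimension $b_2(X)+N+l.$
The intersection matrix of the $l$ curves has rank $l-\varepsilon$ modulo $2,$ so their span contains a
non-degenerate subspace of dimension $l-\varepsilon.$ Its orthogonal complement has dimension
$b_2(X)+N+\varepsilon,$ and the $A_i$ span a totally isotropic subspace of it. Since
$H^2(S,\mathbb Z)/{\rm Pic}(S)$ is torsion free, $\mathcal C'$ is the kernel of $\mathbb F_2^N\rightarrow H.$
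The first inequality follows. For the second, $\mathcal C$ is the kernel of the natural map from
$\mathcal C'$ to $T/2T,$ where $T$ is the torsion of ${\rm Pic}(S).$

\noindent c) In a subcode of dimension $4$ each coordinate is non-zero on $0$ or $8$ words. So the sum of the weights
is divisible by $8,$ and the $15$ non-zero words cannot all have weight $4$ modulo $8.$\Qed

\noindent{\bf Proof of Proposition \ref{square}:}
The space $H^2(X,\mathbb Q)$ is the orthogonal complement of the exceptional curves in $H^2(S,\mathbb Q).$
By unimodularity, the determinant of its intersection form is $\pm d(X)$ modulo squares. The same holds
for $Y.$ The singular points of $Y$ come in pairs exchanged by the involution, thus $d(Y)$ is a square.

Suppose $q(Y)=0.$ By (\ref{cover}), $e(Y)=e,$ so $b_2(Y)=b_2(X).$ Then
$\psi^*:H^2(X,\mathbb Q)\rightarrow H^2(Y,\mathbb Q)$ is an isomorphism which multiplies the intersection
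form by $2.$ Hence $2^{b_2(X)}d(X)$ is a square. As $e$ is the weight of an even set, $b_2(X)=e-2$ is even,
and we are done.

Suppose $q(Y)>0$ and $e=4.$ Then $b_2(X)=2$ and $p_g=0,$ and we use de Franchis' argument.
The holomorphic $1$-forms on the minimal resolution of $Y$ are anti-invariant, because $q=0.$ The wedge product
of two of them is invariant, hence zero. So the Albanese map of $Y,$ which is a morphism because $Y$ has
rational singularities, has a curve as its image. The class of a fibre is non-zero, invariant and of square zero.
Thus the binary form $H^2(X,\mathbb Q)$ is isotropic, and its determinant is $-1$ modulo squares.\Qed

\section{The bound on the number of singular points}\label{results}

\begin{theorem}\label{main}
Let $X$ be a normal projective surface with quotient singularities such that $K_X$ is nef and big.
Then $X$ has at most $2e(X)-2$ singular points.

Equality holds for some surfaces with $K_X$ ample and $e(X)=3,$ and for some with $K_X$ ample and $e(X)=4.$
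\end{theorem}

\begin{theorem}\label{nodes}
The maximal number of disjoint nodal curves on a minimal surface of general type with $K^2=1$ is
\begin{description}
\item[a)] $6,$ if $p_g=0;$
\item[b)] $14,$ if $p_g=1;$
\item[c)] $20,$ if $p_g=2.$
\end{description}
In particular no numerical Godeaux surface has $h^{1,1}-2=7$ disjoint nodal curves.
\end{theorem}

To prove Theorem \ref{main} we have to exclude the surfaces of Proposition \ref{types}.
For these,
\begin{equation}\label{det}
d(X)=2^{8\chi-2}\,m\quad\text{(type I)},\qquad d(X)=2^{8\chi-3}\cdot 9\quad\text{(type II)}.
\end{equation}

\subsection{The case $K^2=1$}

Recall that a minimal surface of general type satisfies Noether's inequality $K^2\geq 2p_g-4\geq 2\chi-6$
and, if it is irregular, Debarre's inequality $K^2\geq 2p_g$ (\cite{De}). So $K^2=1$ implies $q=0$ and
$p_g\leq 2.$

\begin{proposition}\label{one}
A minimal surface of general type $S$ with $K_S^2=1$ and $p_g=0,1,2$ contains at most $6,14,20$ disjoint nodal
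curves, respectively. In particular there is no surface of type {\rm I} with $m=2.$
\end{proposition}

\noindent{\bf Proof:}
Suppose first that $\chi\leq 2$ and that $S$ contains $8\chi-1$ disjoint nodal curves. Let $X$ be obtained by
contracting them. Then $e=4\chi,$ and $d(X)=2^{8\chi-1}$ is not a square. Proposition \ref{code}, b) gives
$\dim\mathcal C'\geq 2\chi+1.$ Noether's inequality for the \'etale cover of degree $2^t$ gives
$2^t(2\chi-1)\leq 6.$
\begin{description}
\item[a)] $p_g=0.$ Here $t\leq 2,$ so $\mathcal C\ne 0.$ A non-empty even set has $4=e$ nodes, which
contradicts Proposition \ref{square}.
\item[b)] $p_g=1.$ Here $t\leq 1,$ so $\dim\mathcal C\geq 4.$ As there are $15$ nodes, Proposition \ref{code}, c)
gives an even set of $8=e$ nodes. The minimal resolution of the double cover $Y$ is a minimal surface of
general type with $K^2=2$ and $\chi=2.$ It is regular by Debarre's inequality, and again
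Proposition \ref{square} is contradicted.
\item[c)] $p_g=2.$ By \cite{Ho}, the canonical model of $S$ is a double cover of a quadric cone, branched
over the vertex and over a quintic section $B$ which misses the vertex and has only simple singularities.
The point over the vertex is smooth. The largest number of disjoint curves in a configuration of type
$A_r,$ $D_r,$ $E_6,$ $E_7,$ $E_8$ is $\lceil r/2\rceil,$ $\lfloor r/2\rfloor+1,$ $3,$ $4,$ $4,$ and this is the
$\delta$-invariant of the corresponding singularity of $B.$ The curve $B$ has arithmetic genus $16$ and at most
$5$ components, so the sum of its $\delta$-invariants is at most $16+4=20.$
\end{description}
The resolution of a surface of type I with $m=2$ would have $K^2=1$ and $7,$ $15$ or $23$ disjoint nodal
curves, respectively.\Qed

\subsection{The case $K^2<1$}

\begin{proposition}\label{small}
Let $X$ be as in Proposition \ref{types}, with $K^2<1.$ Then $X$ is of type {\rm I}, $p_g=q=0$ and $m$ is an odd
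square, $m\geq 25.$
\end{proposition}

\noindent{\bf Proof:}
By Proposition \ref{pluri}, a), $h^0(2K)=\chi.$

\medskip
\noindent{\bf Claim 1:} {\em One has $q=0$ and $\chi\leq 3.$ Moreover $t\leq 1,$ and $t=0$ if $\chi\geq 2.$}

\noindent{\em Proof}\,: Let $\eta$ be a non-trivial, numerically trivial line bundle on $S.$ It descends to $X,$ because
the singularities are rational. Since $h^2(K\pm\eta)=0,$ we have $h^0(K\pm\eta)\geq\chi.$ Then (\ref{Hopf}) gives
$\chi\geq 2\chi-1,$ so $\chi=1.$ Thus $q=t=0$ if $\chi\geq 2.$

If $\chi=1,$ the unique member of $|2K|$ contains a member $C_\eta$ of $|K+\eta|$ for every such $\eta.$
So there are only finitely many $\eta,$ and $q=0.$ If $\eta$ has order $2,$ that member is $2C_\eta,$ and
this determines $\eta.$ Hence $t\leq 1.$

Finally, if $\chi\geq 2,$ then (\ref{Hopf}) gives $\chi\geq 2p_g-1=2\chi-3.$\ $\diamondsuit$

\medskip
\noindent{\bf Claim 2:} {\em $d(X)$ is a square.}

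\noindent{\em Proof}\,: For both types $N-b_2(X)-\varepsilon\geq 4\chi-1,$ so $\dim\mathcal C\geq 2\chi-t>0$ by
Proposition \ref{code}, b). If $\chi=1,$ there are at most six nodes, so there is an even set of $4=e$ nodes and
Proposition \ref{square} applies.

Let $\chi\geq 2.$ For an even set of $w>0$ nodes, (\ref{cover}) and the vanishing theorem give
$$h^0(2K+\tau)=\chi-\frac w4,\qquad h^0(K+\tau)=\chi-\frac w4+q(Y).$$
If $h^0(K+\tau)>0,$ then (\ref{Hopf}) gives
\begin{equation}\label{twist}
h^0(2K+\tau)\geq h^0(K+\tau)+p_g-1.
\end{equation}
If $\chi=2,$ then $\dim\mathcal C\geq 4$ and $N\leq 14,$ so we can take $w=8$ by Proposition \ref{code}, c).
Then $h^0(2K+\tau)=0,$ and (\ref{twist}) forces $h^0(K+\tau)=0.$ If $\chi=3,$ then $p_g=2$ and (\ref{twist}) is
impossible, so $h^0(K+\tau)=0$ for every non-empty even set. In both cases, as $\chi-w/4\geq 0,$ we get
$w=4\chi=e$ and $q(Y)=0.$ So Proposition \ref{square} applies.\ $\diamondsuit$

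\medskip
By (\ref{det}), $X$ is of type I and $m$ is a square. Since $-1$ is a square modulo $m,$ neither $4$ nor $3$
divides $m.$ Hence $m$ is odd and $m\geq 25.$ Now Proposition \ref{pluri}, b) and (\ref{Hopf}) give
$\chi=h^0(4K)\geq 2\chi-1,$ so $\chi=1.$\Qed

\subsection{The remaining series}

\begin{proposition}\label{last}
There is no surface of type {\rm I} with $p_g=q=0$ and $m\geq 25$ an odd square.
\end{proposition}

\noindent{\bf Proof:}
Such a surface $X$ has six nodes and a point $p=\frac1m(1,a).$ The lattice ${\rm Num}(S)$ is unimodular, because $p_g=0.$
Let $E$ be the sublattice spanned by the exceptional curves, $\overline E$ its primitive closure and
$P:=E^\perp.$ The lattice $P$ has rank $2$ and consists of the classes of Cartier divisors on $X.$ Its dual
$\Lambda$ consists of the classes of Weil divisors. For a divisor $D$ on $X,$ let $\nu(D)$ be the number of
nodes at which $D$ is not Cartier.

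\medskip
\noindent{\bf Claim 1:} {\em There is a Cartier divisor $R$ such that $KR=0,$ $R^2=-2$ and
$\Lambda=\mathbb Z\,\frac K2\oplus\mathbb Z\,\frac R2.$}

\noindent{\em Proof}\,: The group $\Lambda/P\cong\overline E^\vee/\overline E$ is a subquotient of
$E^\vee/E\cong(\mathbb Z/2)^6\oplus\mathbb Z/m,$ and its order is $64m/[\overline E:E]^2.$ Since $m$ is odd, the
$2$-part of $\overline E/E$ is $\mathcal C'.$ This code has dimension at least $2,$ by Proposition \ref{code}, b).
The dimension is exactly $2,$ because seven words of weight $4$ forming a subcode would have a support of size
$7.$ So the $2$-part of $\Lambda/P$ is $(\mathbb Z/2)^2.$ As $K^2=2/m,$ the order of $K$ in $\Lambda/P$ is
divisible by $m.$ Therefore $|\Lambda/P|=4m.$

Since $\Lambda$ has rank $2$ and $\Lambda/P$ maps onto $(\mathbb Z/2)^2,$ we have $P\subset 2\Lambda.$ From $mK\in P,$ $K\in\Lambda$ and $m$ odd we
get $K/2\in\Lambda.$ So $K$ takes even values on $P,$ and $K(mK)=2.$ It follows that
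$P=\mathbb Z\,mK\oplus\mathbb ZR$ with $KR=0.$ Comparing determinants and using the index theorem, $R^2=-2.$
The description of the dual lattice follows.\ $\diamondsuit$

\medskip
For $D\equiv\frac12(jK+kR)$ we have
$$KD=\frac jm,\qquad D^2=\frac{j^2}{2m}-\frac{k^2}2.$$

\noindent{\bf Claim 2:} {\em If $k$ is even, then $\nu(D)\leq 4.$ There is a divisor $D_0\equiv\frac12(K+R)$ with
$\nu(D_0)=6.$}

\noindent{\em Proof}\,: The divisor $mD$ is Cartier at $p.$ Hence $x:=\pi^*(mD)-\frac12\sum A_i$ is an integral
divisor on $S,$ the sum being over the $\nu(D)$ nodes at which $D$ is not Cartier. The number
$$x^2+K_Sx=\frac{mj^2-m^2k^2-\nu(D)}2+j$$
is even. As $m\equiv 1\pmod 4,$ this gives
$$\nu(D)\equiv j^2+2j-k^2\pmod 4.$$
So $\nu(D)\in\{0,3,4\}$ unless $j$ and $k$ are both odd.

All the weights of $\mathcal C'$ are even, so $A_i\mapsto 1$ defines a linear form on the span of the $A_i$ in
${\rm Num}(S)\otimes\mathbb F_2.$ By unimodularity some divisor on $S$ has odd intersection with every $A_i.$
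Its image $D$ on $X$ has $\nu(D)=6,$ thus $j$ and $k$ are odd. Adding multiples of $K$ and $R,$ which are
Cartier at the nodes, we obtain $D_0.$\ $\diamondsuit$

\medskip
\noindent{\bf Claim 3:} $\chi(\Omega(D_0))=1.$

\noindent{\em Proof}\,: We apply (\ref{RR2}). The first two terms add up to
$-\frac1{2m}+\left(\frac1{2m}-\frac12\right)=-\frac12,$ and each of the six nodes contributes $\frac14.$
It remains to see that $p$ contributes zero.

Since $(1+a)^2\equiv 2a$ is a unit modulo $m,$ the divisor $K$ generates the local class group at $p.$ Choose $u$ such
that $D_0-uK$ is Cartier at $p.$ At every point one of $K$ and $D_0-uK$ is Cartier, so
$K(D_0-uK)=(1-2u)/m$ is an integer. Let $g\in G_p$ have eigenvalues $\zeta,\zeta^a$ and put $\xi:=\zeta^u.$
Then $\zeta=\xi^2$ and $\theta_p(g)=\xi^{1+a}.$ The contribution of $p$ is therefore
$$\frac1m\sum_{\xi^m=1,\ \xi\ne 1}\frac{\xi^2+\xi^{2a}}{\Delta(\xi)},\qquad
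\Delta(\xi):=(\xi-\xi^{-1})(\xi^a-\xi^{-a}).$$
From $a^2\equiv-1$ we get $\Delta(\xi^a)=-\Delta(\xi).$ The substitution $\xi\mapsto\xi^a$ then shows that
$\sum\xi^2/\Delta(\xi)=-\sum\xi^{2a}/\Delta(\xi),$ and the contribution vanishes.\ $\diamondsuit$

\medskip
By duality $h^2(\Omega(D_0))=h^0(\Omega(-D_0)).$ So Claim 3 gives a non-zero map from $\mathcal O_X(D_0)$ or from
$\mathcal O_X(-D_0)$ to $\Omega(0).$ Let $\mathcal O_X(M)$ be the saturation of its image, and write
$M\equiv\frac12(jK+kR).$ Since $K$ is nef, $KM\geq-1/m,$ that is $j\geq-1.$

The resulting section of $\Omega(-M)$ has isolated zeros on the orbifold charts. Their number, with a zero at a singular point $y$
weighted by $1/|G_y|,$ is the orbifold Chern number $\eo-KM+M^2.$ At a node where $M$ is Cartier the section is a
$1$-form on $\mathbb C^2$ invariant under $-1,$ so it vanishes at the origin. Hence
\begin{equation}\label{zeros}
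\frac{1-j}m+M^2\geq\frac{6-\nu(M)}2\geq 0.
\end{equation}

$\bullet$ Suppose $j\geq 2.$ Then $M^2>0$ and $KM>0,$ so $M$ is big. This contradicts the Bogomolov-Sommese theorem.

$\bullet$ Suppose $|j|\leq 1.$ The left hand side of (\ref{zeros}) is at most
$\frac5{2m}-\frac{k^2}2\leq\frac1{10}-\frac{k^2}2.$ So $k=0.$ But then $\nu(M)\leq 4,$ by Claim 2, and
(\ref{zeros}) gives $\frac1{10}\geq 1.$\Qed

\noindent{\bf Proof of Theorems \ref{main} and \ref{nodes}:}
A surface with $K$ nef and big and $n\geq 2e-1$ is of type I or II, by Proposition \ref{types}. If $K^2=1$ it is
excluded by Proposition \ref{one}, and if $K^2<1$ by Propositions \ref{small} and \ref{last}. The upper bounds of
Theorem \ref{nodes} are in Proposition \ref{one}. Surfaces attaining all these bounds are given in
Section \ref{examples}.\Qed

\section{Examples}\label{examples}

The first three surfaces below have only nodes and ample canonical divisor, so their minimal resolutions are
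minimal surfaces of general type. For the invariants of bidouble covers we refer to \cite{Ca} and \cite{Pa}.
Over an ordinary double point of one of the three branch divisors, not lying on the other two, a bidouble cover has two
nodes. Over a point where exactly two of them meet, both being smooth there, it is smooth if they are
transverse. If they are simply tangent it has one node, with local equations $u^2=y,$ $v^2=y-x^2.$

\subsection{$K^2=1,$ $p_g=0,$ $6$ nodes}

This is a special member of Reid's family of Godeaux surfaces with torsion $\mathbb Z/4$ (\cite{Re}). Set
$$
\begin{array}{l}
f:=(x_0^2-x_1^2)\left(x_0^2-(2x_1+4x_2)^2\right),\\[2pt]
g:=(x_0^2-x_2^2)\left(x_0^2-(4x_1-2x_2)^2\right).
\end{array}
$$
No three of the eight lines of $fg=0$ are concurrent, because no three of the points $\pm(1,0),$ $\pm(0,1),$
$\pm(2,4),$ $\pm(4,-2)$ are collinear. The bidouble plane
$$Z:=\{u^2=f,\ v^2=g\}\subset\mathbb P(1,1,1,2,2)$$
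has two nodes over each of the $6+6$ double points of $f=0$ and of $g=0,$ and no other singularities.
One has $K_Z=\mathcal O_Z(1),$ $K_Z^2=4,$ $p_g(Z)=3$ and $q(Z)=0.$

The map
$$\rho:(x_0,x_1,x_2,u,v)\mapsto(x_0,-x_2,x_1,v,-u)$$
is an automorphism of $Z$ of order $4.$ A fixed point of $\rho^2$ has $u=v=0,$ and lies over $(1:0:0)$ or over the line
$x_0=0.$ But $f$ and $g$ have no common zero there. So $\rho$ generates a free action, and $Z/\rho$ has
$K^2=1,$ $\chi=1,$ $q=0$ and $24/4=6$ nodes.

\subsection{$K^2=1,$ $p_g=1,$ $14$ nodes}

Let $T_0,\ldots,T_3$ be distinct tangent lines to a smooth conic $Q,$ and let $T$ be a general line.
Let $\varphi:X\rightarrow\mathbb P^2$ be the bidouble cover with branch divisors
$$D_1:=T_0,\qquad D_2:=T_1+T_2+T_3,\qquad D_3:=Q+T.$$
The three line bundles of the cover have degrees $3,2,2,$ and $2K$ is the pullback of a line.
Hence $K^2=1,$ $p_g=1$ and $q=0.$

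There are $6$ nodes over the double points of $D_2,$ $4$ over those of $D_3,$ and one over each of the
$4$ points $T_i\cap Q.$ This makes $14.$

\subsection{$K^2=1,$ $p_g=2,$ $20$ nodes}

Let $q_1,\ldots,q_5$ be general quadratic forms in $x_0,x_1$ and
$$X:=\left\{z^2=(y-q_1)\cdots(y-q_5)\right\}\subset\mathbb P(1,1,2,5).$$
Then $K=\mathcal O_X(1),$ $K^2=1$ and $p_g=2.$ Any two of the five branch conics meet transversally at two points,
so $X$ has $20$ nodes.

\subsection{$e=3,\,4$ and $2e-2$ singular points}

Both examples are known. For $e=3,$ the quotient of a fake projective plane by a group of order $21$
has ample canonical divisor and four singular points: three of type $\frac13(1,2)$ and one of type $\frac17(1,5)$
(\cite{Ke1}).

For $e=4$ we take a product-quotient surface with $K^2=2$ ({\it cf.} \cite{BCGP}).
Let $G:=(\mathbb Z/4)^2,$ and let $C_1,$ $C_2$ be the $G$-covers of $\mathbb P^1$ branched over three points, with
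local monodromies
$$(1,0),\ (0,1),\ (3,3)\qquad\text{and}\qquad(1,2),\ (2,3),\ (1,3).$$
Both curves have genus $3.$ The six elements generate distinct subgroups, so the elements of order $4$ act freely
on $C_1\times C_2.$ Each of the three involutions has $4\cdot 4$ fixed points. Therefore $X:=(C_1\times C_2)/G$ has
ample canonical divisor and $48/8=6$ nodes. Since $\eo=16/16=1,$ we have $e=4.$

\begin{thebibliography}{GKKP}

\bibitem[BCGP]{BCGP} I. Bauer, F. Catanese, F. Grunewald and R. Pignatelli, {\em Quotients of products of curves,
new surfaces with $p_g=0$ and their fundamental groups}, Amer. J. Math. {\bf 134} (2012).

\bibitem[Be]{Be} A. Beauville, {\em Sur le nombre maximum de points doubles d'une surface dans $\mathbb P^3$
($\mu(5)=31$)}, Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers, Sijthoff \& Noordhoff, 1980.

\bibitem[Bel]{Bel} G. Belousov, {\em The maximal number of singular points on log del Pezzo surfaces},
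J. Math. Sci. Univ. Tokyo {\bf 16} (2009).

\bibitem[Br]{Br} E. Brieskorn, {\em Rationale Singularit\"aten komplexer Fl\"achen}, Invent. Math. {\bf 4} (1968).

\bibitem[Ca]{Ca} F. Catanese, {\em Singular bidouble covers and the construction of interesting algebraic surfaces},
Contemp. Math. {\bf 241} (1999).

\bibitem[De]{De} O. Debarre, {\em In\'egalit\'es num\'eriques pour les surfaces de type g\'en\'eral},
Bull. Soc. Math. France {\bf 110} (1982).

\bibitem[DMP]{DMP} I. Dolgachev, M. Mendes Lopes and R. Pardini, {\em Rational surfaces with many nodes},
Compositio Math. {\bf 132} (2002).

\bibitem[DR]{DR} A. D\v zambi\'c and X. Roulleau, {\em Automorphisms and quotients of quaternionic fake quadrics},
Pacific J. Math. {\bf 267} (2014).

\bibitem[GKKP]{GKKP} D. Greb, S. Kebekus, S. Kov\'acs and T. Peternell, {\em Differential forms on log canonical
spaces}, Publ. Math. IH\'ES {\bf 114} (2011).

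\bibitem[HZ]{HZ} F. Hirzebruch and D. Zagier, {\em The Atiyah-Singer theorem and elementary number theory},
Publish or Perish, 1974.

\bibitem[Ho]{Ho} E. Horikawa, {\em Algebraic surfaces of general type with small $c_1^2$, II},
Invent. Math. {\bf 37} (1976).

\bibitem[HK]{HK} D. Hwang and J. Keum, {\em The maximum number of singular points on rational homology projective
planes}, J. Algebraic Geom. {\bf 20} (2011).

\bibitem[Ka]{Ka} T. Kawasaki, {\em The Riemann-Roch theorem for complex V-manifolds}, Osaka J. Math. {\bf 16} (1979).

\bibitem[Ke1]{Ke1} J. Keum, {\em Quotients of fake projective planes}, Geom. Topol. {\bf 12} (2008).

\bibitem[Ke2]{Ke2} J. Keum, {\em Projective surfaces with many nodes}, Adv. Stud. Pure Math. {\bf 60} (2010).

\bibitem[KNS]{KNS} R. Kobayashi, S. Nakamura and F. Sakai, {\em A numerical characterization of ball quotients for
normal surfaces with branch loci}, Proc. Japan Acad. Ser. A {\bf 65} (1989).

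\bibitem[Ko]{Ko} J. Koll\'ar, {\em Is there a topological Bogomolov-Miyaoka-Yau inequality?},
Pure Appl. Math. Q. {\bf 4} (2008).

\bibitem[LX]{LX} J. Liu and L. Xie, {\em Number of singular points on projective surfaces}, arXiv preprint (2021).

\bibitem[Me]{Me} G. Megyesi, {\em Generalisation of the Bogomolov-Miyaoka-Yau inequality to singular surfaces},
Proc. London Math. Soc. {\bf 78} (1999).

\bibitem[Mi]{Mi} Y. Miyaoka, {\em The maximal number of quotient singularities on surfaces with given numerical
invariants}, Math. Ann. {\bf 268} (1984).

\bibitem[Pa]{Pa} R. Pardini, {\em Abelian covers of algebraic varieties}, J. Reine Angew. Math. {\bf 417} (1991).

\bibitem[RG]{RG} H. Rademacher and E. Grosswald, {\em Dedekind sums}, Carus Math. Monographs {\bf 16}, 1972.

\bibitem[Re]{Re} M. Reid, {\em Surfaces with $p_g=0,$ $K^2=1$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math.
{\bf 25} (1978).

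\end{thebibliography}

\end{document}
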